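\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CP}{C_{\mathrm{Per}}}
\newcommand{\CBV}{C_{\mathrm{BV}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Sgn}{Sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the perturbation results\\ for the 1-Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Littig and Schuricht showed that perturbed eigenvalue problems for the
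$1$-Laplace operator have solutions, critical in the sense of the weak slope,
which bifurcate from each minimax eigenvalue. We give a short proof that treats
perturbations of the energy and of the constraint together. It takes nothing
from the theory of the weak slope except the definition, and it yields
bifurcation for all subcritical exponents.
\end{abstract}

\section{Introduction}

For $1<q<\infty$ consider the Dirichlet problem
\[
 -\Div\big(|Du|^{q-2}Du\big)+f(x,u)=\lambda|u|^{q-2}u\quad\text{in }\Omega,
 \qquad u=0\quad\text{on }\partial\Omega .
\]
If $f=0$, every eigenvalue carries a line of solutions through the origin. One
asks whether small nontrivial solutions survive near that eigenvalue when a
term $f$ of higher order is added. For the first eigenvalue this can be decided
by degree theory (cf.\ del Pino \& Man\'asevich \cite{DPM}).

In the limit case $q=1$, with a perturbation on either side, the formal
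equation reads
\begin{equation}\label{e:formal}
 -\Div\frac{Du}{|Du|}+f(x,u)=\lambda\Big(\frac{u}{|u|}+g(x,u)\Big).
\end{equation}
Kawohl \& Schuricht \cite{KS} gave a meaning to the two quotients. The
resulting equation has too many solutions to serve as a definition of
eigenfunctions (cf.\ \cite{MS13}). These are therefore defined as constrained
critical points of the total variation, in the sense of the weak slope of
Degiovanni \& Marzocchi \cite{DM94}. For $f=g=0$ a sequence of minimax
eigenvalues $\lambda_k$ was obtained by Chang \cite{Ch09} and by Milbers \&
Schuricht \cite{MS10}.

Littig \& Schuricht \cite{LS} treated \eqref{e:formal} in the two cases $g=0$
and $f=0$. In each case they constructed a sequence of eigensolutions of
prescribed size $\alpha$ and proved that the $k$-th eigenvalue tends to
$\lambda_k$ as $\alpha\to0$. Theirs is the only earlier proof known to us. It
uses the Palais--Smale condition, an equivariant form of the deformation theorem
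of Corvellec, Degiovanni \& Marzocchi \cite{CDM}, and Blaschke's selection
theorem. From Degiovanni \& Schuricht \cite{DS} it takes a criterion that
excludes spurious critical points on the epigraph, as well as a Lagrange
multiplier rule. The limit $\alpha\to0$ is then computed separately in the two
cases.

We prove the same results without invoking any of these tools. The argument has
three steps.
\begin{enumerate}
\item The sublevel sets are compact, so a minimax value is the first level at
 which their genus reaches $k$. If the epigraph had no critical point at that
 height, finitely many local deformations would push the whole level down. No
 uniform rate of descent is needed.
\item A critical point of the epigraph satisfies one convex inequality.
 Evaluating it at the point itself shows that the point lies on the graph, and
 taking subdifferentials gives the Euler--Lagrange equation.
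\item On the $k$-th minimax sublevel set all perturbation terms are of smaller
 order than $\alpha$. This one estimate gives the limits of the critical values
 and of the eigenvalues, and the bound for the rescaled eigenfunctions.
\end{enumerate}
We quote only textbook facts on $BV$ functions, convex functions, generalized
gradients and the genus. The proof allows both perturbations to be present at
once. It also extends the bifurcation statement from growth exponents up to
$1+\frac1n$ to all exponents below $\frac n{n-1}$.

Several of the ideas have earlier sources. Compositions of local deformations
underlie the deformation results of \cite{CDM,DM94}. Descent along segments for
functionals with a convex part goes back at least to Szulkin \cite{Sz}. The use
of two points on opposite sides of a Lipschitz constraint is taken from
\cite{DS}, and Proposition~\ref{p:stat} below is the case of
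\cite[Thm.~3.4, Cor.~3.7]{DS} that we need. We prove its two assertions
together. For minimizers of the unperturbed problem, Schuricht \cite{Sch}
already derived the eigenvalue equation by convex analysis. The general
stability of minimax values is studied in \cite{DM14}. The critical exponent
$\frac n{n-1}$ lies outside our scope; for it we refer to Degiovanni \& Magrone
\cite{DMag} and, with an $L^1$ constraint on $\R^n$, to Li \& Liu \cite{LL}.

Section~\ref{s:form} sets up the problem. Section~\ref{s:main} states the
results and identifies those of \cite{LS} as special cases.
Section~\ref{s:prep} collects the tools, and Section~\ref{s:proofs} contains
the proofs.

\medskip
\noindent\textbf{Notation and Conventions:}
Throughout, $\Omega\subseteq\R^n$ is a nonempty bounded open set with Lipschitz
boundary and $1<p<\frac n{n-1}$, where $\frac n{n-1}=\infty$ for $n=1$. The norm
of $L^p=L^p(\Omega)$ is $\|\cdot\|_p$ and the pairing with $L^{p'}$ is
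$\la\cdot,\cdot\ra$. We put
\[
 E(v):=|Dv|(\Omega)+\int_{\partial\Omega}|v|\,d\mathcal H^{n-1}
 \quad\text{for } v\in BV=BV(\Omega)
\]
and $E:=\infty$ on $L^1\setminus BV$. Thus $E(v)$ is the total variation of the
extension of $v$ by zero. It is an equivalent norm on $BV$. The best constant
in $\|v\|_{n/(n-1)}\le C\|Dv\|_1$ on $W^{1,1}_0(\Omega)$ is called $\CBV$. We set
$\Sgn t:=\{t/|t|\}$ for $t\ne0$ and $\Sgn0:=[-1,1]$.

For a locally Lipschitz function $\Phi$ we write $\Phi^0(v;w)$ and
$\partial\Phi(v)$ for Clarke's directional derivative and generalized gradient.
For a convex function, $\partial$ is the subdifferential; the two notions agree
where both apply. If $S$ is a symmetric subset of a Banach space and
$0\notin S$, its genus $\gen S$ is the least $k$ for which there is an odd
continuous map $S\to\R^k\setminus\{0\}$. It is $\infty$ if there is no such $k$,
and $\gen\emptyset:=0$. Statements of \cite{LS} are numbered as in the arXiv
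version.

\section{Formulation of the problem}\label{s:form}

Given $\alpha>0$ and perturbations $P,Q:L^p\to\R$, we look for critical points
of
\begin{equation}\label{e:problem}
 E(v)+P(v)\qquad\text{subject to}\qquad G(v):=\|v\|_1+Q(v)=\alpha .
\end{equation}
Define $F_\alpha:L^p\to\R\cup\{\infty\}$ by $F_\alpha:=E+P$ on $\{G=\alpha\}$
and $F_\alpha:=\infty$ elsewhere. We always assume the following.
\begin{enumerate}
\item[(H1)] $P$ and $Q$ are even and locally Lipschitz continuous.
\item[(H2)] There is $\CP>0$ such that, for all $v\in L^p$ and
 $v^*\in\partial P(v)\cup\partial Q(v)$,
 \[
  |P(v)|\le\CP\|v\|_p^p,\qquad 0\le Q(v)\le\CP\|v\|_p^p,\qquad
  \|v^*\|_{p'}\le p\,\CP\|v\|_p^{p-1}.
 \]
\item[(H3)] $\|v\|_1+\la v^*,v\ra>0$ for all $v\ne0$ and
 $v^*\in\partial Q(v)$.
\end{enumerate}

To define critical points, let $X$ be a Banach space and
$F:X\to\R\cup\{\infty\}$. We equip
$\epi F:=\{(v,t)\in X\times\R: F(v)\le t\}$ with the metric $d$ induced by the
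norm $(\|v\|^2+t^2)^{1/2}$ and with the height function $h(v,t):=t$. A point
$a\in\epi F$ is \emph{regular} if there are $\delta,\sigma,L>0$ and a continuous
map $\eta:B_\delta(a)\times[0,\delta]\to\epi F$ such that
\begin{equation}\label{e:regular}
 d(\eta(y,\tau),y)\le L\tau,\qquad h(\eta(y,\tau))\le h(y)-\sigma\tau
\end{equation}
for all $(y,\tau)$. Here $B_\delta(a)$ is the open ball in $\epi F$. Otherwise
$a$ is \emph{stationary}. Rescaling $\tau$, one can take $L=1$, so the
stationary points are those where the weak slope of $h$ vanishes. By the
definition of the weak slope $|dF|$ in \cite{DM94,LS}, a point $u$ with
$F(u)<\infty$ is \emph{critical}, that is $|dF|(u)=0$, exactly if $(u,F(u))$ is
stationary. The critical points of $F_\alpha$ on $L^p$ are the
\emph{eigenfunctions} of \eqref{e:problem}.

The minimax values of an even $F$ are
\[
 c_k(F):=\inf\Big\{\sup_S F\;:\;S\subseteq X\setminus\{0\}
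 \text{ compact and symmetric},\ \gen S\ge k\Big\},\qquad k\in\N .
\]
We write $c_{k,\alpha}:=c_k(F_\alpha)$, where $X=L^p$. Only sets
$S\subseteq\{G=\alpha\}$ contribute to this infimum. The unperturbed eigenvalue
$\lambda_k$, denoted by $\lambda_{k,1}$ in \cite{LS}, is the $k$-th minimax
value of the functional on $X=L^1$ that equals $E$ on $\{\|v\|_1=1\}$ and
$\infty$ elsewhere.

\begin{rem}\label{r:integral}
Equation \eqref{e:formal} corresponds to
$P(v)=\int_\Omega\int_0^{v(x)}f(x,t)\,dt\,dx$ and the analogous $Q$ built from
$g$. Suppose that $f$ is measurable, odd in $t$, and
$|f(x,t)|\le p\,\CP|t|^{p-1}$. It is classical that $P$ is then locally
Lipschitz and that each $u^*\in\partial P(u)$ lies, for a.e.\ $x$, between the
essential lower and upper limits of $f(x,t)$ as $t\to u(x)$ (cf.\ \cite{Ch81}
or \cite[Ex.~2.2.5, Thm.~2.7.5]{Cl}). Hence $P$ satisfies (H1) and (H2), and
$u^*=f(\cdot,u)$ if $f$ is continuous in $t$. This gives the pointwise form of
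the Euler--Lagrange equation below. It is not used in the proofs.
\end{rem}

\section{Main results}\label{s:main}

\subsection{Simultaneous perturbation}

\begin{theo}[Euler--Lagrange equation]\label{t:EL}
Assume \textup{(H1)--(H3)} and let $u$ be an eigenfunction of \eqref{e:problem}
for some $\alpha>0$. Then there are $\lambda\in\R$, $u_P^*\in\partial P(u)$,
$u_Q^*\in\partial Q(u)$, $s\in L^\infty(\Omega)$ and
$z\in L^\infty(\Omega,\R^n)$ with
\[
 s\in\Sgn u\ \text{ a.e.},\qquad \|z\|_\infty=1,\qquad \Div z\in L^{p'},\qquad
 E(u)=-\int_\Omega u\Div z\,dx,
\]
such that
\begin{equation}\label{e:EL}
 -\Div z+u_P^*=\lambda\,(s+u_Q^*)\quad\text{in }\Omega .
\end{equation}
\end{theo}

Every such $\lambda$ is called an \emph{eigenvalue} belonging to $u$.
Multiplying \eqref{e:EL} by $u$ and integrating gives
\begin{equation}\label{e:lambda}
 \lambda=\frac{E(u)+\la u_P^*,u\ra}{\|u\|_1+\la u_Q^*,u\ra}\,.
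\end{equation}
For the next two theorems we fix $\alpha_0>0$ and require coercivity.
\begin{enumerate}
\item[(H4)] For every $c\in\R$, the functional $E$ is bounded on
 $\{v:\|v\|_1\le\alpha_0,\ E(v)+P(v)\le c\}$.
\end{enumerate}

\begin{theo}[Existence of eigensolutions]\label{t:ex}
Assume \textup{(H1)--(H4)} and let $0<\alpha\le\alpha_0$. For every $k\in\N$ the
value $c_{k,\alpha}$ is finite, and \eqref{e:problem} has eigenfunctions
$\pm u_{k,\alpha}$ with $F_\alpha(\pm u_{k,\alpha})=c_{k,\alpha}$. Moreover,
$c_{k,\alpha}\to\infty$ as $k\to\infty$.
\end{theo}

\begin{theo}[Bifurcation]\label{t:bif}
Assume \textup{(H1)--(H4)} and fix $k\in\N$. For $0<\alpha\le\alpha_0$ let
$u_{k,\alpha}$ be any eigenfunction with $F_\alpha(u_{k,\alpha})=c_{k,\alpha}$,
and let $\lambda_{k,\alpha}$ be any eigenvalue belonging to it. Then
\[
 \frac{c_{k,\alpha}}{\alpha}=\lambda_k+O(\alpha^{p-1})
 \quad\text{and}\quad
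 \lambda_{k,\alpha}=\lambda_k+O(\alpha^{p-1})\qquad\text{as }\alpha\to0,
\]
and the functions $u_{k,\alpha}/\|u_{k,\alpha}\|_1$, $0<\alpha\le\alpha_0$, are
bounded in $BV$. All bounds are independent of the choices made. In particular
$E(u_{k,\alpha})=O(\alpha)$, so $\lambda_k$ is a bifurcation value.
\end{theo}

Without (H4) the global minimax values may equal $-\infty$, but the bifurcation
persists.

\begin{cor}\label{c:local}
Assume \textup{(H1)--(H3)} and fix $k\in\N$. For all small $\alpha>0$, problem
\eqref{e:problem} has an eigenfunction $u$ with $E(u)=O(\alpha)$ whose
eigenvalues are $\lambda_k+O(\alpha^{p-1})$.
\end{cor}

\subsection{Perturbation of the energy}

Let $Q=0$. Then (H3) is trivial, and (H1), (H2) are the conditions (E1)--(E4) of
\cite{LS}. For existence, \cite{LS} assumes in addition that $P$ is bounded
below, or that
\begin{equation}\label{e:kappa}
 p\le1+\tfrac1n\qquad\text{and}\qquad
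 \kappa:=\CP\,\CBV^{(p-1)n}\,\alpha_0^{\,n-(n-1)p}<1 ,
\end{equation}
where $\alpha_0$ is the prescribed $L^1$ norm. The first alternative clearly
implies (H4), and so does the second by \eqref{e:coercive} below. Hence Theorems
\ref{t:EL}--\ref{t:bif} give \cite[Thms.~3.1, 3.5, 3.6]{LS}.

\subsection{Perturbation of the constraint}

Let $P=0$, and read $\alpha$ for the parameter $\beta$ of \cite{LS}. Now (H4)
holds for every $\alpha_0$, and (H1), (H2) are the conditions (G1)--(G4) of
\cite{LS}. Their condition (G5) says that $v^*v>-|v|$ a.e.\ on $\{v\ne0\}$ for
all $v^*\in\partial Q(v)$, and integrating it yields (H3). Hence Theorems
\ref{t:EL}--\ref{t:bif} give \cite[Thms.~3.7, 3.9, 3.10]{LS}, without the
restriction $p<1+\frac1n$ imposed there.

\section{Preparation of the proofs}\label{s:prep}

\subsection{Tools from critical point theory and nonsmooth analysis}

We use three properties of the genus of closed symmetric sets not containing
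$0$ (cf.\ \cite[Chap.~7]{Ra}). An odd continuous map $S\to S'$ forces
$\gen S\le\gen S'$. A compact set has finite genus and has a closed symmetric
neighborhood of the same genus. The unit sphere of a $k$-dimensional normed
space has genus $k$.

For locally Lipschitz functions $\Phi,\Psi$ on a Banach space we use the
following facts (cf.\ \cite[Props.~2.1.1, 2.1.2, 2.3.3, Thm.~2.3.7]{Cl}). The
derivative $\Phi^0(v;w)$ is upper semicontinuous in $(v,w)$, and it is
continuous and sublinear in $w$. The set $\partial\Phi(v)$ is the
subdifferential of $\Phi^0(v;\cdot)$ at $0$, and $\Phi^0(v;w)$ is the maximum of
$\la v^*,w\ra$ over $v^*\in\partial\Phi(v)$. One has
$\partial(\Phi+\Psi)(v)\subseteq\partial\Phi(v)+\partial\Psi(v)$. Finally, there
is the mean value inequality
\begin{equation}\label{e:mv}
 \Phi(w)-\Phi(v)\le\Phi^0(\xi;w-v)\quad
 \text{for some $\xi=v+\vartheta(w-v)$ with $0<\vartheta<1$.}
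\end{equation}
The subgradients of $\|\cdot\|_1$ at $v$ are the measurable selections of
$\Sgn v$. So (H3) gives $\la v^*,v\ra>0$ for all $v^*\in\partial G(v)$ if
$v\neq0$, that is,
\begin{equation}\label{e:radial}
 G^0(v;-v)<0\qquad\text{for all }v\ne0 .
\end{equation}

We shall twice use an elementary observation.
\begin{enumerate}
\item[(Z)] Let $Y$ be a metric space, $I$ a compact interval and
 $\Gamma:Y\times I\to\R$ continuous. If for each $y$ exactly one
 $\theta(y)\in I$ satisfies $\Gamma(y,\theta(y))=\alpha$, then $\theta$ is
 continuous.
\end{enumerate}
Indeed, if $y_j\to y$, every cluster point of $(\theta(y_j))_j$ must be
$\theta(y)$.

The next two propositions are the first two steps described in the
introduction. They are proved in Sections \ref{ss:minimax} and \ref{ss:stat}.

\begin{prop}\label{p:minimax}
Let $X$ be a Banach space and let $F:X\to\R\cup\{\infty\}$ be even with
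$F(0)=\infty$. Suppose that $A_c:=\{F\le c\}$ is compact for all $c\in\R$ and
that $c_k:=c_k(F)<\infty$ for all $k\in\N$. Then
\begin{enumerate}
\item[\textup{(1)}] $c_k=\min\{c\in\R:\gen A_c\ge k\}$, and $c_k\to\infty$ as
 $k\to\infty$,
\item[\textup{(2)}] $\epi F$ has a stationary point of height $c_k$ for every
 $k$.
\end{enumerate}
\end{prop}

\begin{prop}\label{p:stat}
Assume \textup{(H1)--(H3)} and let $(u,c)$ be a stationary point of
$\epi F_\alpha$. Then $c=F_\alpha(u)$, and
$0\in\partial E(u)+\partial P(u)-\lambda\,\partial G(u)$ for some
$\lambda\in\R$.
\end{prop}

\subsection{Norm estimates}\label{ss:norm}

The sets $\{E\le c\}$ are compact in $L^p$, by the compact embedding of $BV$ and
the lower semicontinuity of the total variation (cf.\ \cite[Chap.~3]{AFP}). On
these sets the topologies of $L^1$ and $L^p$ therefore coincide.

The Sobolev inequality $\|v\|_{n/(n-1)}\le\CBV\|Dv\|_1$ extends to
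$C_c^\infty(\R^n)$ by translation and scaling. Mollification then gives
$\|v\|_{n/(n-1)}\le\CBV E(v)$ on $BV$. By H\"older's inequality we obtain, for
$v\in BV$ and some $C_0=C_0(\Omega,p)$,
\begin{equation}\label{e:norm}
 \|v\|_p\le C_0E(v),\qquad
 \|v\|_p^p\le\|v\|_1^{\,n-(n-1)p}\,\big(\CBV E(v)\big)^{(p-1)n}.
\end{equation}
Here $n-(n-1)p>0$. If \eqref{e:kappa} holds and $\|v\|_1\le\alpha_0$, then
$|P(v)|\le\kappa E(v)^{(p-1)n}\le\kappa(1+E(v))$, whence
\begin{equation}\label{e:coercive}
 E(v)+P(v)\ge(1-\kappa)E(v)-\kappa .
\end{equation}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Proposition \ref{p:minimax}}\label{ss:minimax}

\begin{proof}
(1) A set on which $F\le c$ lies in $A_c$, and $A_c$ is itself compact and
symmetric with $0\notin A_c$. Hence $c_k=\inf\{c:\gen A_c\ge k\}$. Since each
$A_c$ has finite genus, $c_k\to\infty$. The $A_c$ are nested compact sets with
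empty intersection, so one of them is empty and $c_k>-\infty$. Likewise, every
neighborhood of $A_{c_k}=\bigcap_{c>c_k}A_c$ contains some $A_c$ with $c>c_k$.
Choosing a neighborhood of the same genus as $A_{c_k}$, we get
$\gen A_{c_k}\ge k$.

(2) Put $c:=c_k$ and suppose that all points of the compact set
$T:=A_c\times\{c\}$ are regular. The reflection
$y=(v,t)\mapsto\bar y:=(-v,t)$ is an isometry of $\epi F$ that preserves $h$ and
has no fixed point. For $a\in T$ take $\delta=\delta_a$ and $\eta$ as in
\eqref{e:regular}, with $\delta$ so small that $B_\delta(a)$ and
$B_\delta(\bar a)$ are disjoint. Define $\phi_a:\epi F\to\epi F$ by
\[
 \phi_a(y):=\eta\big(y,\max\{\tfrac\delta2-d(y,a),0\}\big),\qquad
 \phi_a(\bar y):=\overline{\phi_a(y)}\qquad\text{for }y\in B_\delta(a),
\]
and as the identity elsewhere. Since $\eta(y,0)=y$, this map is continuous. It
commutes with the reflection. It strictly lowers the height of the points of
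$B_{\delta/2}(a)\cup B_{\delta/2}(\bar a)$ and fixes all other points.

Cover $T$ by finitely many balls $B_{\delta_a/2}(a)$ and let $\phi$ be the
composition of the corresponding maps $\phi_a$, in any order. A point that is
not strictly lowered by $\phi$ is fixed by each factor, and so it is not in $T$.
By compactness, $b:=\max_T h\circ\phi<c$. The first component of
$v\mapsto\phi(v,c)$ is then an odd continuous map $A_c\to A_b$. Thus
$\gen A_b\ge k$, which contradicts (1).
\end{proof}

\subsection{Proof of Proposition \ref{p:stat}}\label{ss:stat}

Fix $(u,c)\in\epi F_\alpha$ and consider the convex function
\[
 \varphi(w):=E(w)+P(u)+P^0(u;w-u)-c .
\]

\begin{lem}\label{l:descent}
The point $(u,c)$ is regular if there are $w_0,w_1\in BV$ with
\[
 \varphi(w_0)<0,\quad G^0(u;w_0-u)<0\qquad\text{and}\qquad
 \varphi(w_1)<0,\quad G^0(u;u-w_1)<0 .
\]
\end{lem}

\begin{proof}
We move towards $w_\theta:=(1-\theta)w_0+\theta w_1$ and choose
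$\theta\in[0,1]$ so that the constraint is preserved. By upper semicontinuity
there are $\sigma>0$ and a ball $U\subseteq L^p$ around $u$ such that, for all
$v,\xi\in U$ and $\theta\in\{0,1\}$,
\begin{gather}
 E(w_\theta)+P(v)+P^0(\xi;w_\theta-v)\le c-2\sigma,\label{e:down}\\
 G^0(\xi;w_0-v)<0,\qquad G^0(\xi;v-w_1)<0 .\label{e:sides}
\end{gather}
By convexity \eqref{e:down} holds for all $\theta\in[0,1]$, and by sublinearity
\eqref{e:sides} implies $G^0(\xi;w_0-w_1)<0$. Choose
$0<\delta\le\min\{1,\sigma\}$ such that
\[
 v_{\tau,\theta}:=v+\tau(w_\theta-v)\in U\qquad\text{for }
 \|v-u\|_p<\delta,\quad \tau\in[0,\delta],\quad \theta\in[0,1].
\]

Let $(v,t)\in B_\delta((u,c))$ and $0<\tau\le\delta$. Then $G(v)=\alpha$,
$F_\alpha(v)\le t$ and $c-\sigma\le t$. By \eqref{e:mv}, the three inequalities
for $G^0$ show that $G(v_{\tau,0})<\alpha<G(v_{\tau,1})$ and that
$G(v_{\tau,\theta})$ is strictly increasing in $\theta$. So
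$G(v_{\tau,\theta})=\alpha$ for exactly one $\theta$, and with this $\theta$ we
put $H(v,\tau):=v_{\tau,\theta}$. The map $H$ is continuous by (Z). It satisfies
$\|H(v,\tau)-v\|_p\le L\tau$ for a constant $L$, and hence extends continuously
by $H(v,0):=v$. Convexity of $E$, \eqref{e:mv} for $P$, and \eqref{e:down} give,
with some $\xi\in U$,
\begin{align*}
 F_\alpha(H(v,\tau))
 &\le(1-\tau)E(v)+\tau E(w_\theta)+P(v)+\tau P^0(\xi;w_\theta-v)\\
 &\le(1-\tau)F_\alpha(v)+\tau(c-2\sigma)\;\le\;t-\sigma\tau .
\end{align*}
Therefore $\eta((v,t),\tau):=(H(v,\tau),t-\sigma\tau)$ takes values in
$\epi F_\alpha$. It satisfies \eqref{e:regular} with $L+\sigma$ in place of $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:stat}]
As $(u,c)$ is stationary, one of the two points in Lemma~\ref{l:descent} does
not exist. So there is a sign $\varepsilon\in\{1,-1\}$ such that the convex
functions $\varphi$ and $\psi(w):=G^0(u;\varepsilon(w-u))$ are never both
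negative. In other words, the convex set
\[
 \{(r_1,r_2)\in\R^2: r_1\ge\varphi(w),\ r_2\ge\psi(w)\text{ for some }w\in BV\}
\]
misses the open negative quadrant. A separating line yields $\mu_0,\mu\ge0$, not
both zero, with $\mu_0\varphi+\mu\psi\ge0$ on $BV$. Since $G(u)=\alpha$, we have
$u\ne0$, and $\psi(u-\varepsilon u)=G^0(u;-u)<0$ by \eqref{e:radial}. Thus
$\mu_0>0$, and we may take $\mu_0=1$:
\[
 \varphi(w)+\mu\psi(w)\ge0\qquad\text{for all }w\in L^p .
\]
At $w=u$ the left side equals $F_\alpha(u)-c\le0$. Hence $c=F_\alpha(u)$, and
$u$ minimizes $\varphi+\mu\psi$. All summands of this convex function other than
$E$ are finite and continuous, so its subdifferential is the sum of their
subdifferentials and that of $E$ (cf.\ \cite[Prop.~I.5.6]{ET}). This gives
$0\in\partial E(u)+\partial P(u)+\mu\varepsilon\,\partial G(u)$.
\end{proof}

\subsection{Proofs for the perturbed problem}

\begin{proof}[Proof of Theorem \ref{t:EL}]
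By Proposition~\ref{p:stat} and the sum rule for $\partial G$, there is
$e^*\in\partial E(u)$ such that $e^*+u_P^*=\lambda(s+u_Q^*)$, with $\lambda$,
$s$, $u_P^*$, $u_Q^*$ as in the theorem. We identify $e^*$ in the usual way
(cf.\ \cite{KS}). Inserting $w=0$ and $w=2u$ in
$E(w)\ge E(u)+\la e^*,w-u\ra$ gives $\la e^*,u\ra=E(u)$, and hence
$\la e^*,w\ra\le E(w)$ for all $w$. So $Dw\mapsto\la e^*,w\ra$, for
$w\in C_c^\infty(\Omega)$, is a linear functional of norm at most $1$ on a
subspace of $L^1(\Omega,\R^n)$. By the Hahn--Banach theorem it is represented by
some $z$ with $\|z\|_\infty\le1$, which means $e^*=-\Div z$. Adding a constant
vector to $z$ if necessary, we get $\|z\|_\infty=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
The $L^1$ unit sphere of a $k$-dimensional subspace of $C_c^\infty(\Omega)$
shows that $\lambda_k<\infty$. Put $\Sigma_c:=\{v:\|v\|_1=1,\ E(v)\le c\}$.
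Proposition~\ref{p:minimax}(1) in $X=L^1$ gives
\begin{equation}\label{e:lk}
 \lambda_k=\min\{c:\gen\Sigma_c\ge k\}.
\end{equation}
By Section~\ref{ss:norm}, $\Sigma_c$ is compact in $L^p$ and has the same genus
there as in $L^1$.

Let $v\in\Sigma_{\lambda_k}$. By \eqref{e:mv} and \eqref{e:radial},
$r\mapsto G(rv)$ is strictly increasing on $[0,\alpha]$, and
$G(0)=0<\alpha\le G(\alpha v)$. So $G(r(v)v)=\alpha$ for exactly one
$r(v)\in(0,\alpha]$. The map $v\mapsto r(v)v$ is odd, and it is continuous by
(Z). Its image is thus a compact symmetric subset of $\{G=\alpha\}$ of genus at
least $k$, on which $E\le\alpha\lambda_k$. With (H2) and \eqref{e:norm} we
obtain
\begin{equation}\label{e:upper}
 c_{k,\alpha}\le\alpha\lambda_k+\CP\,(C_0\lambda_k)^p\,\alpha^p .
\end{equation}

The sublevel sets of $F_\alpha$ are closed. Since $\|v\|_1\le G(v)$, they are
bounded in $BV$ by (H4), and hence compact. Proposition~\ref{p:minimax} now
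shows that the $c_{k,\alpha}$ are finite and tend to $\infty$, and it provides
stationary points $(u_{k,\alpha},c_{k,\alpha})$. By Proposition~\ref{p:stat},
$F_\alpha(u_{k,\alpha})=c_{k,\alpha}$. So $u_{k,\alpha}$ is an eigenfunction,
and by symmetry so is $-u_{k,\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bif}]
We estimate uniformly on the sets $N_\alpha:=\{F_\alpha\le c_{k,\alpha}\}$. On
$N_\alpha$ we have $\|u\|_1\le\alpha$ and, by \eqref{e:upper} and (H4),
$E(u)\le R$ with $R$ independent of $\alpha\le\alpha_0$. The second inequality
in \eqref{e:norm} shows that $\sup_{N_\alpha}\|u\|_p\to0$ as $\alpha\to0$. So,
for small $\alpha$ and $u\in N_\alpha$,
\[
 |P(u)|\le\CP C_0\|u\|_p^{p-1}E(u)\le\tfrac12E(u),\qquad\text{whence}\qquad
 E(u)\le2F_\alpha(u)\le2c_{k,\alpha}.
\]
By \eqref{e:upper} and \eqref{e:norm}, the quantities $E(u)$, $F_\alpha(u)$ and
$\|u\|_p$ are therefore $O(\alpha)$. By (H2), the terms $P(u)$, $Q(u)$,
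$\la u_P^*,u\ra$ and $\la u_Q^*,u\ra$ are $O(\alpha^p)$ for all
$u_P^*\in\partial P(u)$ and $u_Q^*\in\partial Q(u)$. Hence both quotients
\begin{equation}\label{e:quot}
 \frac{E(u)}{\|u\|_1}\qquad\text{and}\qquad
 \frac{E(u)+\la u_P^*,u\ra}{\|u\|_1+\la u_Q^*,u\ra}
\end{equation}
are of the form
\[
 \frac{F_\alpha(u)+O(\alpha^p)}{\alpha+O(\alpha^p)}
 =\frac{F_\alpha(u)}\alpha+O(\alpha^{p-1}).
\]

The first quotient shows that the odd continuous map $u\mapsto u/\|u\|_1$ sends
$N_\alpha$ into $\Sigma_b$ with $b=c_{k,\alpha}/\alpha+O(\alpha^{p-1})$. Since
$\gen N_\alpha\ge k$ by Proposition~\ref{p:minimax}(1), we get $\lambda_k\le b$
from \eqref{e:lk}. Together with \eqref{e:upper} this proves
$c_{k,\alpha}/\alpha=\lambda_k+O(\alpha^{p-1})$. By \eqref{e:lambda}, the second
quotient in \eqref{e:quot} at $u=u_{k,\alpha}$ then gives
$\lambda_{k,\alpha}=\lambda_k+O(\alpha^{p-1})$.

We have also shown that $E(u)/\|u\|_1$ is uniformly bounded on $N_\alpha$ for
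small $\alpha$, say for $\alpha\le\alpha_1$. For
$\alpha_1\le\alpha\le\alpha_0$ the sets $N_\alpha$ lie in the compact set
$\{E\le R,\ G\ge\alpha_1\}$. This set does not contain $0$, so $E(u)/\|u\|_1$ is
bounded on it as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:local}]
Let $\tilde P:=\max\{P,-1\}$. Then $|\tilde P|\le|P|$, and $\partial\tilde P(v)$
lies in the convex hull of $\partial P(v)\cup\{0\}$ (cf.\
\cite[Prop.~2.3.12]{Cl}). So $\tilde P$ and $Q$ satisfy (H1)--(H4), and Theorems
\ref{t:ex} and \ref{t:bif} apply to them. The resulting eigenfunctions tend to
$0$ in $L^p$. For small $\alpha$ they thus lie in the open set $\{P>-1\}$, where
$\tilde P=P$. Criticality and generalized gradients are local notions, so these
functions are eigenfunctions of \eqref{e:problem} with the same eigenvalues.
\end{proof}

\end{document}
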